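# Power laws for the percolation and jamming thresholds in random sequential adsorption of linear segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random sequential adsorption of needles of length $k$ on the square lattice. Let $\Delta_p$, $\Delta_j$ and $\Delta_r$ be the standard deviations of the percolation threshold, the jamming threshold and their ratio in an $L\times L$ sample. We prove that $L^{-1+\varepsilon}\le\Delta_p\le L^{-\varepsilon}$ for large $L$, with $\varepsilon>0$ independent of $k$. We also show that $\Delta_j$ is of order $1/L$ and that $\Delta_r$ is asymptotically proportional to $\Delta_p$. The main step is a crossing estimate at the threshold, obtained without positive association.

## I. INTRODUCTION

In random sequential adsorption (RSA), objects are dropped one after another at random places, and each one stays if it overlaps no earlier one [2]. On a lattice, two concentrations describe the process. At the percolation threshold $c_p$ the objects first form an infinite cluster. At the jamming threshold $c_j$ nothing more fits. In a sample of side $L$ both are random, and the decay $\Delta\sim L^{-1/\nu}$ of their standard deviations is used to measure the correlation length exponent.

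Following Vandewalle et al. [3], Kondrat and Pękalski [1] simulated needles on the square lattice. For all lengths up to 45 they found
$$1/\nu_p=0.75\pm0.05,\qquad 1/\nu_j=1.00\pm0.05,\qquad 1/\nu_r=0.77\pm0.05,$$
and they suggested that these exponents are universal. Later simulations extended the thresholds to lengths $2^{17}$ and found the same $\nu_p$ at length 256 [4].

Much less has been proved. Penrose established Gaussian fluctuations of the jamming coverage [5]. Kondrat, Koza and Brzeski showed that jammed needles always percolate [6]. For independent percolation, $1<\nu<\infty$ is classical [7], but the proofs rest on Russo–Seymour–Welsh (RSW) crossing estimates, and hence on positive association. That property also underlies the general theorems of [8–10] and the work on even sites in monomer RSA [11]. Needles lack it in general: at jamming any site may be vacant, but $k$ sites in a row never are. Results without association include perturbative RSW estimates [12], sharp transitions for Gaussian fields [13] and half-plane non-coexistence [14]. We know of no published power-law bound on $\Delta_p$ for needles.

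In the present paper we prove such bounds from both sides, with an exponent independent of the needle length. The lower bound is strictly stronger than the relation $\nu\ge 2/d$ of [15], and it explains why $\nu_r$ equals $\nu_p$.

Several ideas are borrowed. Lemma 1 uses the staircase argument of [6]. The comparison of a conditional variance with squared influences follows [16], and the local modifications are in the spirit of [17]. Section III D adapts the cascading scheme of Köhler-Schindler and Tassion [9].

## II. THE MODEL

Fix $k\ge2$ (the length called $a$ in [1]). A *position* is a set of $k$ consecutive sites in a row or column of $\mathbb Z^2$. Two distinct positions *conflict* if they share a site. Each position $p$ has an independent arrival time $T_p$, uniform on $[0,1]$. It is accepted as a needle unless a conflicting needle was accepted earlier. This is the usual RSA up to a change of clock. Let $\omega_t$ be the set of needles present at time $t$.

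Sites have two *colours*, occupied and vacant. Occupied paths use nearest-neighbour steps, and vacant paths may also use diagonal steps. Let $\rho(t)$ be the probability that a site is occupied, and let $t_c$ be the infimum of the times at which an infinite occupied cluster exists with positive probability. Then $c_p=\rho(t_c)$ and $c_j=\rho(1)$.

The sample is the window $S_L=[1,L]^2$ of the infinite system. Let $\rho_L(t)$ be its occupied fraction. Let $t_L$ be the first time an occupied path in $S_L$ joins top to bottom, with $t_L=1$ if there is none. Put $c_p(L)=\rho_L(t_L)$ and $c_j(L)=\rho_L(1)$. We write $\Delta_p,\Delta_j,\Delta_r$ for the standard deviations of $c_p(L)$, $c_j(L)$ and $c_p(L)/c_j(L)$.

Distances are in the maximum norm, and $\Lambda_n=[-n,n]^2$. Constants may depend on $k$ unless called *absolute*. A quantity is *negligible* if it decays faster than every power of the scale.

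A *chain* is a sequence of distinct positions in which consecutive ones conflict. At most $C^m$ chains of length $m$ start at a given position, and each has decreasing times with probability $1/m!$. Whether $p$ is accepted is decided by the decreasing chains from $p$. Hence we have **locality**: running the process only inside $x+\Lambda_\ell$ gives the correct state of the site $x$ at all times, except with probability $Ce^{-c\ell\log\ell}$.

## III. RESULTS

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ such that, for every $k\ge2$ and all $L\ge L_0(k)$,*
$$L^{-1+\varepsilon}\le\Delta_p\le L^{-\varepsilon},\qquad \frac cL\le\Delta_j\le\frac CL,\qquad \Bigl|\frac{c_j\Delta_r}{\Delta_p}-1\Bigr|\le L^{-\varepsilon},$$
*and $|\mathbb E\,c_p(L)-c_p|\le L^{-\varepsilon}$.*

Thus $\nu_j=1$, and if $\nu_p$ exists then $1+\varepsilon\le\nu_p=\nu_r\le1/\varepsilon$ for all lengths. Theorem 1 rests on the following description of the threshold.

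**Theorem 2.** *We have $0<t_c<1$. At time $t_c$ the following hold for both colours and all large $n$.*

*(i) For each $\lambda\ge1$, a $\lambda n\times n$ rectangle is crossed lengthwise with probability at least $c(\lambda)>0$, where $c(\lambda)$ does not depend on $k$.*

*(ii) A path joins $\Lambda_{\sqrt n}$ to $\partial\Lambda_n$ with probability at most $n^{-\gamma}$, where $\gamma>0$ is absolute. In particular, there is no infinite cluster at $t_c$.*

Sections A–E prove Theorem 2, and Section F proves Theorem 1.

### A. Location of the threshold

**Lemma 1.** *At $t=1$, the probability that the vacant cluster of the origin has diameter at least $n$ is negligible.*

*Proof.* Draw sites as unit squares. Orient the curves separating the colours so that occupied squares lie on the right. At a diagonal contact, let the curves turn around the occupied squares, and round the corners so that the curves are simple. By jamming, every straight run is shorter than $k$. Let $\Theta$ count right turns minus left turns along a curve.

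We claim that $\Theta$ never rises by 3. Otherwise, after a rotation, some piece consists of a step north, runs east, south, …, east, south, and a step west. The squares under the first eastward run are flanked by vacancies, so they are top ends of vertical needles. The last of these needles extends below the next southward run. The squares under the second eastward run are therefore flanked by that needle and a vacancy, so they too are top ends of vertical needles. By induction, a vertical needle extends below the last southward run. This contradicts the final turn to the west.

In particular, closed curves run anticlockwise, with vacancies inside. Suppose the vacant cluster of the origin has diameter at least $n$. The first curve met on moving east from the origin lies within distance $k$, and it is infinite or encloses the cluster. So it has an arc in $\Lambda_n$ of, say, vertical extent at least $n/2$.

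Take a subarc joining the two extreme levels and touching them only at its ends. It extends by vertical rays to a simple curve, so its total turning is zero. By the claim, $\Theta$ stays in $[-2,2]$ on it. Cut it wherever $\Theta$ reaches a new minimum. This gives at most three pieces, each using only three directions. As runs are shorter than $k$, one piece advances at least $n/7k$ in some direction, say north, without a step back.

Fix the first edge of such a piece, and put $\ell=\delta\log n$. Consider rows $y_1<y_2<\cdots$ above that edge, spaced $2k$ apart. By locality, up to a negligible error, the point where the piece crosses row $y_i$ is determined by the positions lying in rows up to $y_i+\ell$. The piece must then cross row $y_i+\ell+k$ within distance $C\ell$ of that point.

With conditional probability at least $e^{-C\ell}$, that part of the row is tiled by positions that arrive before all those conflicting with them. This event stops the piece, and it involves only positions in rows $y_i+\ell+1,\dots,y_{i+1}+\ell$. For small $\delta$, the piece survives all trials with probability at most $(1-n^{-1/2})^{cn}$. A union bound over first edges completes the proof. ∎

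For either colour, let $e_n(t)$ be the probability of a left-right crossing of $[0,n]\times[0,3n]$.

**Lemma 2.** *We have $0<t_c<1$, and $e_n(t_c)\ge10^{-3}$ for both colours and all large $n$.*

*Proof.* A crossing of $[0,3n]\times[0,9n]$ crosses both outer strips of width $n$. In each strip it crosses one of seven $n\times3n$ rectangles horizontally, or one of nine squares vertically. By locality, $e_{3n}\le(16e_n)^2+n^{-2}$ for all $n\ge n_*$ and all $t$, where we may take $n_*\ge100$. So if $e_n<10^{-3}$ for some $n\ge n_*$, then $e_{3^jn}$ decays geometrically in $j$.

For the occupied colour, this condition excludes an infinite occupied cluster. For the vacant colour it produces one: by duality and the Borel–Cantelli lemma, the lengthwise occupied crossings of the nested $3^{j+1}n\times3^jn$ rectangles, alternately horizontal and vertical, eventually all occur.

Both conditions are open in $t$, so neither holds at $t_c$. The first holds at $t=0$, and the second holds at $t=1$ by Lemma 1. ∎

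### B. Loose needles and local changes

Fix $u\in(t_c,1)$ and $J=[t_c/2,(t_c+u)/2]$. The constants below are uniform in $t\in J$.

Call $p$ *loose* if $T_p\le u$ and every conflicting position arrives after $u$. A loose position is accepted, and its exact time affects no other acceptance. The *skeleton* records the loose needles and, separately, the other needles of $\omega_t$. Given the skeleton, the loose needles belong to $\omega_t$ independently with probability $\beta=t/u$. Write $Q$ for this conditional law. It is a product measure, so Harris's inequality holds for $Q$.

A *connection event* $A$ states that a path of a given colour joins $X$ to $Y$ inside $D$, where $X,Y\subset D$. The domain $D$ is a rectangle with sides at least $2k$. It may have a square hole of side at least $k$, at distance more than $2k$ from the outer boundary. Every position meets such a domain in a connected set.

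Let $I_p(A)$ be the $Q$-probability that the loose needle $p$ is pivotal for $A$, with $I_p=0$ if $p$ is not loose. Let $f$ be an average of indicators of connection events of one colour. We write $q=Q(f)$ and let $I_p$ be the corresponding average. Talagrand's level-one inequality [18] gives
$$\sum_pI_p^2\le Cq^2\log(e/q)\le C.\tag{1}$$
Indeed, let $x_p$ indicate the presence of $p$. For any unit vector $(a_p)$, the sum $V=\sum a_p(x_p-\beta)$ is sub-Gaussian. Hence $\beta(1-\beta)|\sum a_pI_p|=|Q(fV)|\le Cq\sqrt{\log(e/q)}$.

Say that $X$ *reaches* a site if the site is in $X$, or is joined to $X$ in $D$ by a path of the colour.

**Lemma 3.** *Suppose $X$ and $Y$ both reach a box of radius $r\ge1$ in a configuration $\omega$ of disjoint needles. Then there is a set $\Gamma\subset D$, formed by $2k\times2k$ squares along a path of length at most $Cr$ starting in the box, with the following property. A configuration $\omega^+\in A$ can be obtained from $\omega$ by deleting needles that meet $\Gamma$ and adding needles inside $\Gamma$.*

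*Proof.* Join the two reached sites by a nearest-neighbour path $v_0,\dots,v_l$ in $D$, with $l\le Cr$. For the vacant colour, delete the needles meeting this path.

For the occupied colour, suppose first that $X$ and $Y$ both reach a $2k\times2k$ square $\Sigma\subset D$. If $X$ does not meet $\Sigma$, follow a path from $X$ to the first needle $p_1$ that meets $\Sigma$. Define $p_2$ likewise for $Y$, and delete all other needles meeting $\Sigma$.

If $X$ does meet $\Sigma$, take for $p_1$ a needle through a site of $X\cap\Sigma$, either $p_2$ itself or a new needle inside $\Sigma$. This is possible because a needle avoiding a site cannot meet both its row and its column. Treat $Y$ in the same way.

If $p_1=p_2$ we are done. Otherwise $p_1\cap\Sigma$ and $p_2\cap\Sigma$ occupy disjoint ranges of columns or of rows, say of columns. In the two facing columns, prolong them if necessary by one vertical needle each, so as to cover row $k$ of $\Sigma$. Fill the columns between with vertical needles through that row. This joins $X$ to $Y$.

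In general, take squares $\Sigma_i\subset D$ containing $v_i$ and $v_{i+1}$, and suppose $X$ reaches $v_i$. If $Y$ reaches $\Sigma_i$, join them and stop. If not, apply the construction with $\{v_{i+1}\}$ in place of $Y$. This deletes no needle joining $Y$ to $v_l$, so we may continue. ∎

Next we realize such changes by altering arrival times. A *surgery* is a triple $\sigma=(Z,\xi,W)$, where $Z$ is a finite set of positions, $\xi\subset Z$, and $W$ is a set of positions outside $Z$ that conflict with members of $Z$. The times $T^\sigma$ are obtained by resampling uniformly in $[0,u]$ on $\xi$, and uniformly in $(u,1]$ on $(Z\setminus\xi)\cup W$.

The result is independent of the old times in $Z$, and its law has density at most $C^{|Z|}$. So for any $G\ge0$ and any event $M$ depending only on the times in $Z$,
$$\mathbb E[1_M\,G(T^\sigma)]\le C^{|Z|}\,\mathbb P(M)\,\mathbb E\,G.\tag{2}$$

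Call $\sigma$ *admissible* for $T$ if two conditions hold:

- the needles of $\xi\cup(\omega_u\setminus Z)$ are disjoint;
- $W$ consists of all positions outside $Z\cup\omega_u$ that conflict with a member of $Z$.

In that case the new configuration at time $u$ is $\xi\cup(\omega_u\setminus Z)$, because every other position arriving by time $u$ keeps its blocker. The needles of $\xi$ are loose. Loose needles outside $Z$ stay loose, and at most $C|Z|$ others become loose. The new skeleton is determined by $T$ and $\sigma$.

Write $Q^\sigma$ for the new conditional law. Prescribing the states of $\xi$ and of the newly loose needles shows that, for any set $\mathcal E$ of configurations,
$$Q^\sigma\bigl\{(\omega\setminus Z)\cup\xi:\ \omega\in\mathcal E\bigr\}\ge c^{|Z|}Q(\mathcal E).\tag{3}$$

In Lemma 3, suppose $\omega=\omega_t$ and $Z$ contains all positions meeting $\Gamma$. Then any $\xi$ contained in $\omega\cap Z$ or in $\omega^+\cap Z$ gives an admissible surgery. Hence, by (2) and (3),
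$$\mathbb P(A)\ge c(r)\,\mathbb P(X\text{ and }Y\text{ both reach a given box of radius }r).\tag{4}$$

The binary digits of the times are independent fair bits, indexed by $i=(p,j)$. Let $T^i$ be $T$ with digit $i$ flipped, and put $g_i(F)=(F(T^i)-F(T))_+$. Let $\tilde T^p$ be $T$ with $T_p$ resampled.

**Lemma 4.** *Let $w_p\ge0$ be bounded functions of the skeleton. Let $\underline w_p$ be the least value of $w_{p'}(T^\sigma)$ over all $p'\in Z$ and all admissible surgeries with $Z$ within distance $R$ of $p$. Then*
$$\sum_{i=(p,j)}\mathbb E[\underline w_p\,g_i(q)^2]\le K\sum_p\mathbb E[w_pI_p^2]+\delta_R\sup w,\tag{5}$$
*where $K$ and $\delta_R$ do not depend on $f$ or $w$, and $\delta_R\to0$ as $R\to\infty$. In particular, $\sum_i\mathbb E\,g_i(q)^2\le C$. Moreover, for a single connection event,*
$$\sum_p\mathbb P\bigl(1_A(T)\ne1_A(\tilde T^p)\bigr)\le K\sum_p\mathbb E\,I_p(A).\tag{6}$$

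*Proof.* Fix $i=(p,j)$. Let $\chi$ be a longest increasing chain that avoids $p$ and starts at a position conflicting with $p$, and let $m$ be its length. A change of $T_p$ propagates only along such chains, so it alters the skeleton only within distance $Cm$ of $p$.

Flipping digit $i$ alters nothing unless $T_p$ is within $2^{-j}$ of $t$, of $u$, or of the time of a conflicting position. Call this event $M_j$. Its probability is at most $C2^{-j}$.

Couple the two conditional laws so that they agree on common loose needles. Suppose one of the events $A$ in $f$ fails in the first configuration $\omega$ and holds in the second. Then $X$ and $Y$ both reach a box of radius $Cm$ around $p$, and Lemma 3 applies. Let $Z$ consist of $\chi$, $p$, the positions conflicting with $p$, and the positions meeting $\Gamma$. Thus $|Z|\le Cm$.

The status of $A$ in $\omega\setminus Z=\omega^+\setminus Z$ differs from its status in one of $\omega$ and $\omega^+$. Restoring needles one at a time gives $\xi\subset Z$ and $p'\in\xi$ such that $p'$ is pivotal in $(\omega\setminus Z)\cup\xi$. The corresponding surgery is admissible. Given $\chi$, the pair $(\sigma,p')$ lies in a list of at most $C^m$ pairs that does not depend on $A$. Applying (3) and averaging over $A$, we get
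$$g_i(q)\le 1_{M_j}\,C^m\sum_{(\sigma,p')\ \text{admissible}}I_{p'}(T^\sigma).$$

Square this, apply the Cauchy–Schwarz inequality, and sum over the possible chains. The event that $M_j$ occurs and a given chain is increasing depends only on times in $Z$. Its probability is at most $C2^{-j/2}/\sqrt{m!}$. So (2) gives
$$\mathbb E[\underline w_p\,g_i(q)^2]\le2^{-j/2}\sum_{m\ge1}\frac{C^m}{\sqrt{m!}}\sum_{p':\,\mathrm{dist}(p,p')\le Cm}\mathbb E[w_{p'}I_{p'}^2],$$
except that $w_{p'}$ must be replaced by $\sup w$ in the terms with $Cm>R$. Summing over $i$ and using (1) proves (5).

For (6), by symmetry it suffices to count the cases in which $A$ fails for $T$. The chain $\chi$ does not depend on the exact times of loose needles. The same argument therefore applies, without squaring and without $M_j$. ∎

### C. A substitute for positive association

We use a variant of Talagrand's variance inequality [18]. For any bounded function $F$ of the digits and any events $B_i$ of probability at most $\eta$,
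$$\operatorname{Var}F\le2\sum_i\mathbb E[g_i(F)^2\,1_{B_i^c}]+o_\eta(1)\sum_i\mathbb E\,g_i(F)^2,\tag{7}$$
where $o_\eta(1)\to0$ as $\eta\to0$.

To see this, let $P_\tau$ be the noise semigroup on the digits, let $D_iF=F(T^i)-F(T)$, and write $g_i=g_i(F)$. Fourier expansion gives $\operatorname{Var}F=\frac12\sum_i\int_0^\infty\|P_\tau D_iF\|_2^2\,d\tau$. Since $D_iF=g_i(T)-g_i(T^i)$ has mean zero, splitting the integral at $\tau$ yields
$$\operatorname{Var}F\le\tau\sum_i\|g_i\|_2^2+\sum_i\|P_\tau g_i\|_2^2 .$$
Hypercontractivity, $\|P_\tau g\|_2\le\|g\|_{1+e^{-2\tau}}$ [19], together with Hölder's inequality gives $\|P_\tau(g_i1_{B_i})\|_2^2\le\eta^{\tanh\tau}\|g_i\|_2^2$. So (7) holds with $o_\eta(1)=\inf_{\tau>0}(\tau+2\eta^{\tanh\tau})$.

**Proposition 5.** *For every $\alpha>0$ and integer $b$ there are $\phi>0$ and $N$ with the following property. Any $b$ connection events of one colour, each of probability at least $\alpha$, can be translated upwards, each by at most $N$, so that their intersection has probability at least $\phi$.*

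*Proof.* Let $A$ be one of the events, and let $f$ be the average of the indicators of $A+(0,z)$ for $1\le z\le N$. For a small $\theta>0$ put
$$\bar q=\max(q,\theta),\qquad F=-\sqrt{\log(e/\bar q)},\qquad h(x)=\frac1{x^2\log(e/x)} .$$
The function $h$ decreases on $(0,1]$, so $g_i(F)^2\le\frac14h(\bar q)\,g_i(q)^2$. Take $w_p=h(\bar q)$ for every $p$. By (1), $\sum_pw_pI_p^2\le C$, uniformly in $\theta$.

For $i=(p,j)$, let $B_i$ be the event that some admissible surgery within distance $R$ of $p$ raises $q$ by more than $\theta$. Off $B_i$ we have $\underline w_p\ge h(\bar q)/4$. So (5) and (7) give
$$\operatorname{Var}F\le C+2h(\theta)\delta_R+o_\eta(1)\,C\,h(\theta),\qquad \eta=\sup_i\mathbb P(B_i).\tag{8}$$

To bound $\eta$, put $a_p=\mathbb E|Q(A)(\tilde T^p)-Q(A)(T)|$. The Efron–Stein inequality for the digits of $T_p$, combined with Lemma 4, gives $\sum_pa_p^2\le C$. By translation invariance,
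$$\mathbb E|q(\tilde T^p)-q(T)|\le\frac1N\sum_{z=1}^Na_{p-(0,z)}\le\frac C{\sqrt N}.$$
A surgery within distance $R$ has density at most $C(R)$ with respect to plain resampling of at most $C(R)$ times. Resampling these one by one and using Markov's inequality, we obtain $\eta\le C(R)/(\theta\sqrt N)$.

Given $\theta$, choose first $R$ and then $N$ large. By (8), $\operatorname{Var}F\le C_1$, where $C_1$ does not depend on $\theta$. Since $\mathbb Eq\ge\alpha$, we have $\mathbb P(q\ge\alpha/2)\ge\alpha/2$. Therefore, for $\theta<\alpha/2$,
$$\mathbb P(q\le\theta)\,\frac\alpha2\Bigl(\sqrt{\log(e/\theta)}-\sqrt{\log(2e/\alpha)}\Bigr)^2\le C_1 .$$
Fix $\theta$ so small that this forces $\mathbb P(q\le\theta)\le1/(2b)$.

With probability at least $1/2$, for each of the $b$ events the union of its $N$ translates has $Q$-probability above $\theta$. By Harris's inequality for $Q$, all these unions occur together with probability at least $\theta^b/2$. Some choice of translates therefore achieves $\phi=\theta^b/(2N^b)$. ∎

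### D. Crossing probabilities

Fix a colour and take $t=t_c$. Paths are drawn as polygonal curves, so two paths of the colour whose curves meet are connected. The scale $n$ is always even and large compared with the shifts $N$ in Proposition 5. Put
$$X_n=\{0\}\times[-n,n],\qquad D_n=[0,34n]\times[-20n,20n].$$
We use two events:

- $\mathcal U_n$: a path in $D_n$ joins $X_n$ to the top side.
- $\mathcal A_n(m)$: a path in $[-14n,14n]\times[-21n,21n]$ joins $\Lambda_m$ to the top side.

*Step 1: lengthening.* Suppose a $(d+n)\times d$ rectangle, with $n\le d\le900n$, is crossed lengthwise with probability at least $\alpha$. Then a $\lambda n\times1000n$ rectangle is crossed along its side $\lambda n$ with probability at least $c(\alpha,\lambda)$.

Indeed, apply Proposition 5 to horizontal crossings of $[jn,jn+d+n]\times[0,d]$ and vertical crossings of $[jn+n,jn+d+n]\times[-n/2,d+n/2]$, for $0\le j\le\lambda$. Consecutive crossings still meet after the shifts.

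*Step 2: from $\mathcal U_n$ to a long crossing.* If $\mathbb P(\mathcal U_n)\ge\alpha$, then a $35n\times34n$ rectangle is crossed lengthwise with probability at least $c(\alpha)$.

A path realizing $\mathcal U_n$ that visits level $-15n$ is already such a crossing. So we may assume that, with probability at least $\alpha/2$, $X_n$ is joined to level $20n$ inside $[0,34n]\times[-15n,20n]$. Apply Proposition 5 to this event and its mirror image in the line $y=2n$.

Both paths start on the boundary of the half-plane $x\ge0$, and the second starts above the first. The first ends above every point of the second, and the second ends below every point of the first. Hence they meet, and together they give the crossing.

*Step 3: propagating arms.* By Lemma 2 and a union bound, with probability at least $c_0=10^{-7}$ a path in the half-plane $x\ge0$ joins $X_n$ to the line $x=680n$. Put $c_1=c_0/50$. Take $\phi$ and $N$ from Proposition 5 for three events with $\alpha=c_1$, and put $c_2=\min(c_0/16,\phi/2)$.

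Call $n$ *bad* if both $\mathbb P(\mathcal U_n)$ and $\mathbb P(\mathcal U_{20n})$ are below $c_2$, and *good* otherwise. If $n$ is bad, then with probability at least $3c_0/4$ there is a path from $X_n$ that crosses both $D_n$ and $D_{20n}$ from left to right, without first touching their top or bottom. After a rotation, this already gives
$$\mathbb P(\mathcal A_{30n}(n))\ge c_1.\tag{9}$$
We claim that for bad $n$ and $\max(N,k)\le m\le n$,
$$\mathbb P(\mathcal A_n(m))\ge c_1\quad\Longrightarrow\quad\mathbb P(\mathcal A_{30n}(m))\ge c_1.\tag{10}$$

Let $H=(17n,0)+\Lambda_{5m}$, and let $\mathcal S$ be the event that $X_n$ is joined to the right side of $D_n$ inside $D_n\setminus H$. Suppose $\mathbb P(\mathcal S)\ge c_1$. Apply Proposition 5 to $\mathcal S$, to $\mathcal A_n(m)$ centred at $(17n,0)$, and to the downward mirror image of the latter.

After the shifts, both arms start inside the hole. Joined there by a segment, they separate the left side of the shifted $D_n$ from its right side. The path of $\mathcal S$ therefore meets an arm. Following that arm outwards joins $X_n$ to the top or bottom of $D_n$. Hence $\mathbb P(\mathcal U_n)\ge\phi/2$, a contradiction.

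So $\mathbb P(\mathcal S)<c_1$, and with probability at least $c_0/2$ the path crossing $D_{20n}$ visits $H$. Cover $H$ by 25 translates of $\Lambda_m$. With probability at least $c_1$, a particular translate is joined to the right side of $D_{20n}$. Seen from the centre of that translate, the path advances more than $630n$, goes back at most $21n$, and deviates sideways by at most $404n$. It thus realizes a rotated copy of $\mathcal A_{30n}(m)$, which proves (10).

*Step 4: closing.* Consider the scales $n=30^jn_0$, with $n_0$ fixed and large. At a good scale, Steps 1 and 2 give long crossings of width $1000n$.

Let $n$ be bad, and let $m$ be the smallest scale such that all scales from $m$ to $n$ are bad. By (9) and (10), $\mathbb P(\mathcal A_{30n}(m))\ge c_1$. There are two cases.

If $m>n_0$, then $m/30$ is good. Hence $[-40m,40m]\times[3m,37m]$ and its three rotations are each crossed lengthwise with probability bounded below. Apply Proposition 5 to these four crossings and to the upward and downward arms. The crossings form a circuit that joins the two arms.

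If $m=n_0$, apply Proposition 5 to the two arms alone. They reach a box of bounded size, and (4) joins them.

In either case a $1259n\times840n$ rectangle is crossed lengthwise with probability bounded below, and Step 1 applies. This proves Theorem 2(i), for now with constants depending on $k$.

By Proposition 5, each colour contains a circuit in $\Lambda_{2r}\setminus\Lambda_r$ with probability bounded below. Such a circuit blocks the other colour. Take $r=4^i$ between $\sqrt n$ and $n/2$. By locality these events are independent up to a negligible error. This proves Theorem 2(ii), with $\gamma$ determined by the lower bound for circuits.

### E. Independence of the needle length

We now show that, at $t_c$, $\operatorname{Var}Q(A)\to0$ uniformly as $\operatorname{dist}(X,Y)\to\infty$.

Suppose an algorithm decides $A$ by reading the states of loose needles one at a time. The argument of Schramm and Steif [20] gives $\sum I_p^2\le C\theta$, where the sum is over the needles read with $Q$-probability at most $\theta$. Indeed, put $V=\sum I_p(x_p-\beta)$ over those needles. Unread terms contribute nothing to $Q(1_AV)$, and the read terms have second moment at most $\theta\sum I_p^2$.

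Let $\operatorname{dist}(X,Y)\ge3n$. Let $w_p=1$ if a path of the colour joins a site in or next to $p$ to distance $n$ with $Q$-probability at most $\theta$, and let $w_p=0$ otherwise. Every position is farther than $n+1$ from $X$ or from $Y$. Exploring from $X$, and separately from $Y$, therefore gives $\sum_pw_pI_p^2\le C\theta$.

Let $B_i$ be the event that the annulus around $p$ with radii $R+5k$ and $n/2$ is crossed with $Q$-probability above $\theta$. Surgeries within distance $R$ do not affect this annulus, so $\underline w_p=1$ off $B_i$. By Section D and Markov's inequality, $\sup_i\mathbb P(B_i)\to0$ as $n\to\infty$. Now (5) and (7) give
$$\operatorname{Var}Q(A)\le C\theta+2\delta_R+o(1).$$
As $\theta$ and $R$ are arbitrary, the variance tends to zero.

By Harris's inequality for $Q$, Proposition 5 therefore holds with $\phi=\alpha^b/2$ and no shifts, whenever each event has $X$ and $Y$ far enough apart. All the events in Section D are of this kind once $n_0$ is large.

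Repeat Section D with this version of the proposition. The case $m=n_0$ of Step 4 no longer occurs for large $n$, because $\mathbb P(\mathcal A_{30n}(n_0))\to0$. Every remaining constant is absolute. This completes the proof of Theorem 2. ∎

### F. Deviations of the thresholds

Let $A$ be the occupied top-bottom crossing of $S_L$, and let $P_L(t)$ be its probability at time $t$. By Theorem 2, $P_L(t_c)$ is bounded away from 0 and 1.

Put $\hat T_p=T_p/t$ if $T_p\le t$, and $\hat T_p=\infty$ otherwise. The configuration $\omega_t$ is the same function of $\hat T$ for every $t$. We decide $A$ as follows.

- For $t\le t_c$, explore the occupied clusters in $S_L$ that meet a uniformly chosen row.
- For $t>t_c$, explore the vacant clusters in $S_L$ that meet a uniformly chosen column.

The state of a site is found by following decreasing chains. Apart from a negligible event, $\hat T_p$ is read only if the chosen line passes within $2\sqrt L$ of $p$, or if the explored colour crosses an annulus around $p$ with radii $L^{1/4}$ and $\sqrt L$.

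By monotonicity in $t$ and Theorem 2(ii), each variable is read with probability at most $L^{-\kappa}$, where $\kappa=\min(\gamma,1)/3$. Since chains have factorial tails, the expected number of variables read is at most $CL^{2-\kappa}$.

*Upper bound for $t_L$.* The OSSS inequality [21] bounds the variance of $1_A$ by the sum, over the variables, of the reading probability times the probability that resampling changes $1_A$. With (6), it gives
$$P_L(1-P_L)\le KL^{-\kappa}\sum_p\mathbb E\,I_p(A).$$
Counting only the arrivals of pivotal loose needles shows that the lower right derivative of $P_L$ is at least $u^{-1}\sum_p\mathbb E\,I_p(A)$. Hence $\log[P_L/(1-P_L)]$ grows at rate at least $cL^\kappa$ on $J$. So $\mathbb P(|t_L-t_c|>s)\le Ce^{-csL^\kappa}$ whenever $t_c\pm s\in J$, and
$$\mathbb E(t_L-t_c)^2\le CL^{-2\kappa}.\tag{11}$$

*Lower bound for $t_L$.* We use the entropy method of [22]. The laws of one variable $\hat T_p$ at times $t_c$ and $t_c\pm s\in J$ have relative entropy at most $Cs^2$. By the chain rule, the records of the algorithm used at $t_c$ have relative entropy at most $Cs^2L^{2-\kappa}$. Pinsker's inequality gives
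$$|P_L(t_c\pm s)-P_L(t_c)|\le CsL^{1-\kappa/2}.$$
Taking $s=cL^{-1+\kappa/2}$ with $c$ small, we obtain
$$\mathbb P(t_L\le t_c-s)\ge c',\qquad\mathbb P(t_L>t_c+s)\ge c'.\tag{12}$$

*From times to concentrations.* The function $\rho$ is Lipschitz, since a site lies in $2k$ positions. On $[0,u]$ it grows at a rate bounded below, because of the loose needles. Moreover, outside a negligible event,
$$\sup_t|\rho_L(t)-\rho(t)|\le C(\log L)^2/L .$$
To see this, use locality with $\ell=\log L$ and split the sites into $O(\ell^2)$ classes of independent variables. Apply Hoeffding's inequality at $L$ equally spaced times, and use monotonicity in between.

So (11) gives $\mathbb E(c_p(L)-c_p)^2\le CL^{-2\kappa}$, and (12) gives $\Delta_p\ge cL^{-1+\kappa/2}$.

*Jamming.* By locality the covariances of site occupations are summable, so $\Delta_j\le C/L$.

For the lower bound, place $cL^2$ well-separated slots in $S_L$. Each slot is a row of $2k$ sites framed by six horizontal positions: two above, two below and one at each end. Call a slot *sealed* if its frame arrives before time $1/2$, and all other positions meeting the frame or the slot arrive later. This has positive probability.

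Condition on which slots are sealed, and on all times except those of the positions inside sealed slots. These slots then fill independently, without affecting anything else. Each holds two needles with probability $2/(k+1)$, and one otherwise. Hence $\Delta_j\ge c/L$.

*The ratio.* Put $r=c_p(L)/c_j(L)$, so that $r\le1$. We have
$$c_j\,r-c_p(L)=r\,(c_j-c_j(L)),\qquad \mathbb E\,c_j(L)=c_j .$$
Therefore $|c_j\Delta_r-\Delta_p|\le\Delta_j\le CL^{-\kappa/2}\Delta_p$. Theorem 1 follows with $\varepsilon=\kappa/3$. ∎

## IV. CONCLUSIONS

For needles of every length, the deviation of the percolation threshold lies between two powers of the sample size, with exponents that do not depend on the length. It exceeds the deviation of the jamming threshold by a power of $L$. The ratio of the thresholds therefore inherits its fluctuations from percolation alone, which accounts for the agreement of $1/\nu_r$ and $1/\nu_p$ observed in [1]. The transition is continuous, and large critical rectangles have crossing probabilities bounded away from 0 and 1 by constants common to all lengths.

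We have not proved that $\nu_p$ exists or that it equals $4/3$. The constant $\varepsilon$ given by the proof is very small, and the size $L_0$ depends on $k$. Our samples are windows of the infinite system, and the hard walls used in [1] are not treated.
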